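\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\PL}{PL}

\title[Piecewise smooth and integer-valued valuations]{On the extendability of piecewise smooth and integer-valued valuations on polytopes}
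\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Alesker's solution of McMullen's conjecture, every continuous translation-invariant valuation on convex bodies is a limit of linear combinations of mixed volumes. We characterize the finite linear combinations of mixed volumes with polytopes. A translation-invariant valuation on polytopes has this form if and only if its value on a simplex is a continuous, piecewise smooth function of the vertices. In particular, every such valuation extends by continuity to convex bodies. We also prove an integral version for valuations on lattice polytopes. It implies that the translation-invariant, homogeneous, monotone valuations with integer values are precisely the intersection numbers with tropical fans.
\end{abstract}

\maketitle

\section{Introduction}

A real function $\varphi$ on a family of convex bodies in $\RR^n$ is a valuation if
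\begin{equation}\label{eq:val}
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\end{equation}
whenever all four sets belong to the family. For a fixed body $Q$, the function $K\mapsto\vol(K+Q)$ is a continuous, translation-invariant valuation, and its homogeneous components are multiples of the mixed volumes $V(K[k],Q[n-k])$. McMullen \cite{M80} conjectured, and Alesker \cite{A01} proved, that these examples span a dense subspace of all continuous, translation-invariant valuations. Knoerr \cite{K25} showed that a valuation which is smooth under the action of $GL(n)$ is even a finite linear combination of mixed volumes.

On polytopes there are many more valuations. McMullen \cite{M83} described those which are translation-invariant and continuous under parallel displacements of facets, and not all of them extend continuously to convex bodies. The question of which ones do has been studied by Alesker \cite{A14} and by Hinderer, Hug, and Weil \cite{HHW}. Wannerer \cite{W} answered it for angular valuations, and Knoerr \cite{K26} recently proved that measurable valuations invariant under rigid motions always extend.

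The valuations in \cite{A14,HHW,W} are obtained by integrating a density over the normal cones of a polytope. Those that occur in combinatorics and algebraic geometry tend to be of a different kind: they are given by finitely many formulas in the vertices, or they count something. For instance, by the Bernstein--Kushnirenko theorem \cite{Be}, the normalized mixed volume $\MV=n!\,V$ of $n$ lattice polytopes counts the common zeros in $(\CC^*)^n$ of generic Laurent polynomials with these Newton polytopes. The basic examples in this setting are mixed volumes whose reference bodies are polytopes.

\begin{problem}\label{prob}
Characterize the finite linear combinations of mixed volumes with polytopes among all valuations on polytopes, and the integer combinations of normalized mixed volumes with lattice polytopes among all valuations on lattice polytopes.
\end{problem}

We solve both parts. This yields exact forms of McMullen's conjecture, in which no limit is taken, and it decides the extension question for two classes of valuations in every degree and dimension. We do not treat the extension question for arbitrary valuations on polytopes.

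\subsection{Statement of the theorems}

For a valuation $\varphi$ on polytopes put
$$\Phi(x_0,\ldots,x_n)=\varphi(\conv\{x_0,\ldots,x_n\}),\qquad x_0,\ldots,x_n\in\RR^n.$$
A function is a \emph{selection} of a family of functions if at each point it agrees with at least one member of the family.

\begin{definition}
The valuation $\varphi$ is \emph{piecewise smooth} if $\Phi$ is continuous and, near every point of $(\RR^n)^{n+1}$, a selection of finitely many $C^\infty$ functions.
\end{definition}

\begin{theorem}\label{thm:A}
A translation-invariant valuation $\varphi$ on polytopes in $\RR^n$ is piecewise smooth if and only if there are polytopes $Q_1,\ldots,Q_N$ and real numbers $c_1,\ldots,c_N$ such that
$$\varphi(P)=\sum_{j=1}^N c_j\vol(P+Q_j)$$
for every polytope $P$. In particular, every such valuation admits a continuous extension to convex bodies.
\end{theorem}

The hypothesis concerns simplices only. Continuity on the space of all polytopes is part of the conclusion.

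We call a function on convex bodies \emph{Lipschitz} if it is Lipschitz continuous for the Hausdorff metric on the bodies contained in any given ball. A lattice polytope is a polytope with vertices in $\ZZ^n$.

\begin{theorem}\label{thm:B}
An integer-valued function on lattice polytopes extends to a translation-invariant Lipschitz valuation on convex bodies if and only if it is an integer linear combination of the functions
$$P\mapsto\MV(P[k],Q_1,\ldots,Q_{n-k}),$$
where $0\leq k\leq n$ and $Q_1,\ldots,Q_{n-k}$ are lattice polytopes.
\end{theorem}

For monotone homogeneous valuations no analytic hypothesis is needed. A \emph{tropical fan} is a balanced rational fan with nonnegative integer multiplicities, considered up to subdivision and deletion of cones of multiplicity zero. A $k$-dimensional tropical fan $T$ defines a valuation $\varphi_T$, whose value at $P$ is the intersection number of $T$ with $k$ copies of the tropical hypersurface of $P$ (see Sections~\ref{sec:fans} and~\ref{sec:toric}). If $T$ is the tropicalization of a subvariety of $(\CC^*)^n$, then $\varphi_T(P)$ counts the common zeros on this variety of $k$ generic Laurent polynomials with Newton polytope $P$; see \cite{MS} for background. The next result is therefore a converse to the tropical form of the Bernstein--Kushnirenko theorem.

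\begin{corollary}\label{cor:C}
Let $1\leq k\leq n$. The map $T\mapsto\varphi_T$ is a bijection from the $k$-dimensional tropical fans in $\RR^n$ onto the set of valuations on lattice polytopes that are invariant under lattice translations, homogeneous of degree $k$, monotone under inclusion, and integer-valued.
\end{corollary}

The equivalence of balanced fans with combinations of mixed volumes is due to McMullen \cite{M93} and Fulton and Sturmfels \cite{FS}; see also \cite{Br,JY}. We use it. What has to be proved here is that a valuation given without reference to any fan comes from a finite one. For $k=n-1$, Corollary~\ref{cor:C} amounts to the known fact that a sublinear function with integer values on $\ZZ^n$ is piecewise linear; see Thurston \cite{Th} and de la Salle \cite{dlS} for seminorms, and Kedlaya and Tynan \cite{KT} for convex functions. The classification of valuations on lattice polytopes by Betke and Kneser \cite{BK} assumes unimodular invariance, which we do not. Valuations with integer values on \emph{all} convex bodies are a different subject, treated in \cite{IMV}.

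\begin{remark}
Let $n\geq2$. The following examples show the role of the hypotheses.
\begin{enumerate}
\item The $(n-1)$-volume of the face of $P$ in a fixed direction is a valuation for which $\Phi$ is a selection of finitely many polynomials. It is not continuous.
\item For the surface area, $\Phi$ is continuous, and analytic at every nondegenerate simplex. The conclusion of Theorem~\ref{thm:A} fails, so degenerate simplices cannot be ignored. Our proof uses the smooth pieces only near the origin.
\item In Theorem~\ref{thm:B}, Lipschitz continuity cannot be weakened to continuity. On $\RR^2$ the function
$$g(a,b)=\sum_{j\geq1}\max\{0,\min\{a-jb,(j+1)b-a\}\}$$
is continuous, $1$-homogeneous, and integer-valued on $\ZZ^2$, but has infinitely many linear pieces. The integral of $g$ against the length measure $S_1(K,\cdot)$ is a continuous valuation with integer values on lattice polygons. Its values on segments show that it is not a finite combination of mixed areas with polygons.
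\item The number of lattice points shows that homogeneity is needed in Corollary~\ref{cor:C}.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

Inserting $k-1$ segments into the polarization of a $k$-homogeneous valuation produces a valuation of degree one, which we call a slice. In Section~\ref{sec:slices} we show how to reconstruct a balanced fan from the slices, provided they are finitely supported measures whose atoms come from a fixed finite set of simple $k$-vectors. The starting point for verifying this condition is the case of degree one. We write $h_P$ for the support function of $P$.

\begin{proposition}\label{prop:one}
Let $\varphi$ be a translation-invariant, $1$-homogeneous valuation on polytopes. Suppose that $\Phi$ is a continuous selection of linear forms $p_1,\ldots,p_N$. Then
$$\varphi(P)=\sum_{j=1}^r m_j\,h_P(u_j)$$
with distinct unit vectors $u_j$ and nonzero real numbers $m_j$. Each vector $m_ju_j$ is one of the partial gradients $\nabla_{x_0}p_1,\ldots,\nabla_{x_0}p_N$.
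\end{proposition}

This is proved in Section~\ref{sec:one}. For a piecewise smooth valuation it shows that the atoms of the slices come from finitely many $k$-vectors. In Section~\ref{sec:A} we apply it a second time, in another argument of the polarization, to see that these $k$-vectors are simple. For integer-valued valuations, which are treated in Section~\ref{sec:B}, we instead localize at an atom. This lowers the degree and keeps the Lipschitz constant under control. By induction, the relevant $k$-vectors are lattice points of bounded length.

\section{Preliminaries}

\subsection{Piecewise polynomial functions}\label{sec:pp}

A function on $\RR^d$ is \emph{piecewise polynomial} if it is a continuous selection of finitely many polynomials. This class is closed under linear combinations and linear substitutions. We use three elementary facts.

First, a polynomial which on a nonempty open set is a selection of finitely many polynomials equals one of them.

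Second, if a selection of finitely many polynomials is positively homogeneous of degree $k$ in a group of variables, then it is also a selection of their homogeneous parts of degree $k$ in these variables. Indeed, under dilation of these variables one of the polynomials is selected infinitely often.

Third, let $F$ be a continuous selection of finitely many linear forms. A hyperplane is a \emph{wall} of $F$ if the gradient of $F$ jumps along a nonempty relatively open part of it. There are finitely many walls, $F$ is linear on each chamber of their arrangement, and the jumps along a wall are normal to it.

\subsection{Valuations on polytopes}\label{sec:val}

For the following standard facts see \cite[Chapter 6]{S} and \cite{M77,M89}. A function on polytopes that satisfies \eqref{eq:val} for cuts by hyperplanes is a valuation, and a valuation respects all linear relations between indicator functions of polytopes. If $\varphi$ is a translation-invariant valuation, then $\varphi(t_1P_1+\cdots+t_mP_m)$ is a polynomial of degree at most $n$ in the rational numbers $t_i\geq0$. Hence $\varphi=\varphi_0+\cdots+\varphi_n$, where $\varphi_k$ is homogeneous of degree $k$ under rational dilations and $\varphi_k(P)$ is a fixed rational combination of the numbers $\varphi(jP)$, $0\leq j\leq n$. The same holds for valuations on rational polytopes.

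We put $\Phi_m(x_0,\ldots,x_m)=\varphi(\conv\{x_0,\ldots,x_m\})$, so that $\Phi=\Phi_n$.

\begin{lemma}\label{lem:m}
If $\Phi$ is continuous, or piecewise polynomial, then so is every $\Phi_m$.
\end{lemma}

\begin{proof}
A triangulation of the convex hull of $x=(x_0,\ldots,x_m)$ gives a relation
\begin{equation}\label{eq:tri}
1_{\conv x}=\sum_{1\leq|I|\leq n+1}c_I\,1_{\conv x_I},\qquad c_I\in\{0,\pm1\},
\end{equation}
where $x_I=(x_i)_{i\in I}$. We claim that for fixed coefficients the set of $x$ satisfying \eqref{eq:tri} is closed. Let $x$ be a limit of such configurations and let $z\in\RR^n$. Choose a cube $C$ centered at $z$ that misses every polytope in \eqref{eq:tri} not containing $z$. For configurations near $x$, such a polytope meets $C$ exactly if the corresponding polytope for $x$ contains $z$. Applying the valuation $P\mapsto\chi(P\cap C)$, where $\chi$ is the Euler characteristic, to the nearby relations yields \eqref{eq:tri} at $z$.

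Thus $(\RR^n)^{m+1}$ is covered by finitely many closed sets, on each of which $\Phi_m(x)=\sum c_I\varphi(\conv x_I)$ with fixed $c_I$. Both assertions follow.
\end{proof}

For $1\leq k\leq n$ let $\calV_k$ be the space of translation-invariant, $k$-homogeneous valuations on polytopes for which $\Phi$ is continuous. The polarization of $\varphi\in\calV_k$,
\begin{equation}\label{eq:pol}
\varphi(P_1,\ldots,P_k)=\frac1{k!}\sum_{\emptyset\neq J\subset\{1,\ldots,k\}}(-1)^{k-|J|}\varphi\Big(\sum_{j\in J}P_j\Big),
\end{equation}
is symmetric and Minkowski linear in each argument. Let $\PL$ be the space of continuous, positively $1$-homogeneous, piecewise linear functions on $\RR^n$. These are the differences of support functions of polytopes, so we may regard the polarization as a multilinear form $\varphi(f_1,\ldots,f_k)$ on $\PL$. It vanishes if an argument is linear, and fixing $j<k$ arguments gives the polarization of an element of $\calV_{k-j}$. By Lemma~\ref{lem:m}, \eqref{eq:pol} is a continuous function of the points spanning the $P_i$, and it is piecewise polynomial if $\Phi$ is.

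Put $s_x=h_{[0,x]}=\max\{0,\langle x,\cdot\rangle\}$. The \emph{slice} of $\varphi$ at $v=(v_1,\ldots,v_{k-1})\in(\RR^n)^{k-1}$ is the functional
$$\varphi_v(f)=\varphi(s_{v_1},\ldots,s_{v_{k-1}},f),\qquad f\in\PL.$$
For fixed $f$ it is continuous in $v$. Since $s_x-s_{-x}$ is linear, it does not change if $v_i$ is replaced by $-v_i$. We write $v^\perp=\bigcap v_i^\perp$. For $k=1$ the tuple $v$ is empty, $v^\perp=\RR^n$, and $\varphi_v=\varphi$.

The next lemma is the polytopal form of the fact that the Goodey--Weil distribution of a valuation is supported on the diagonal \cite{A00,GW}.

\begin{lemma}\label{lem:loc}
If $\varphi\in\calV_k$, $k\geq2$, and $f,g\in\PL$ satisfy $fg=0$, then $\varphi(f,g,\cdot,\ldots,\cdot)=0$.
\end{lemma}

\begin{proof}
We may assume $k=2$ and, splitting into positive and negative parts, $f,g\geq0$. Choose $h\in\PL$ such that $h$, $h+f$, $h+g$, and $h+f+g$ are convex. Let $h+f=h_P$ and $h+g=h_Q$. Then $\min\{h_P,h_Q\}=h$ and $\max\{h_P,h_Q\}=h+f+g$ are the support functions of $P\cap Q$ and $\conv(P\cup Q)$.

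The union $P\cup Q$ is convex. Indeed, if $z$ belonged to its convex hull but to neither $P$ nor $Q$, then the convex set $\{\langle z,\cdot\rangle>h\}$ would be the disjoint union of the nonempty open sets $\{\langle z,\cdot\rangle>h_P\}$ and $\{\langle z,\cdot\rangle>h_Q\}$. Expanding \eqref{eq:val} by bilinearity now gives $2\varphi(f,g)=0$.
\end{proof}

We call $\varphi\in\calV_k$ \emph{regular} if each functional $\varphi(f_1,\ldots,f_{k-1},\cdot)$ is given by a finite signed measure on $S^{n-1}$. The measure is unique, because $\PL$ is dense in $C(S^{n-1})$, and we identify it with the functional. Supports of elements of $\PL$ are taken in $S^{n-1}$. By Lemma~\ref{lem:loc} the measure is supported in $\supp f_i$ for every $i$. Applying this to $s_{v_i}$ and $s_{-v_i}$ we see that
\begin{equation}\label{eq:supp}
\supp\varphi_v\subset v^\perp.
\end{equation}
If a measure has mass $m\neq0$ at $u\in S^{n-1}$, we call $mu$ the \emph{moment} of this atom.

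\subsection{Exterior powers}

For $\beta\in\bigwedge^k\RR^n$ and $v\in(\RR^n)^{k-1}$ define $\beta(v)\in\RR^n$ by
$$\langle\beta(v),x\rangle=\langle\beta,v_1\wedge\cdots\wedge v_{k-1}\wedge x\rangle.$$
If $\beta$ is a unit simple $k$-vector with plane $L$, then $\beta(v)\in L\cap v^\perp$, and $|\beta(v)|$ is the $(k-1)$-volume of the projection of $\sum[0,v_i]$ to $L$. The following version of the Pl\"ucker relations is known \cite{EM}; we include a proof.

\begin{lemma}\label{lem:simple}
Let $k\geq2$. If the linear map $y\mapsto\beta(y,v_2,\ldots,v_{k-1})$ has rank at most $2$ for all $v_2,\ldots,v_{k-1}$, then $\beta$ is simple.
\end{lemma}

\begin{proof}
View $\beta\neq0$ as an alternating form and choose a basis with $\beta(e_1,\ldots,e_k)=1$. Call an index large if it exceeds $k$. Subtracting combinations of $e_1,\ldots,e_k$ from the other basis vectors, we may assume that no monomial of $\beta$ in the dual basis has exactly one large index.

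Suppose that $\beta\neq e^1\wedge\cdots\wedge e^k$, and let $r\geq2$ be the least positive number of large indices in a monomial. After relabeling, $e^{a_1}\wedge\cdots\wedge e^{a_r}\wedge e^{r+1}\wedge\cdots\wedge e^k$ occurs, with all $a_i$ large. Inserting $e_{r+1},\ldots,e_k$ gives $e^1\wedge\cdots\wedge e^r$ plus a form that involves only large indices. Inserting further $e_3+e_{a_3},\ldots,e_r+e_{a_r}$ gives $e^1\wedge e^2$ plus a nonzero $2$-form in the large indices. This form has rank at least $4$, a contradiction.
\end{proof}

\subsection{Balanced fans}\label{sec:fans}

A \emph{weighted $k$-fan} $T$ is a finite fan of pointed cones, of pure dimension $k$, with a real weight $w_\sigma$ on each $k$-cone $\sigma$. We write $L_\sigma$ for the linear hull of a cone and $\beta_\sigma$ for a unit simple multivector with this plane. The fan is \emph{balanced} if
$$\sum_{\sigma\supset\tau}w_\sigma n_{\sigma}=0$$
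for every $(k-1)$-cone $\tau$, where $n_\sigma\in L_\sigma\cap L_\tau^\perp$ is the unit vector pointing from $\tau$ into $\sigma$. For an $n$-dimensional polytope $Q$, give each $k$-cone $\sigma$ of its normal fan the weight $\vol_{n-k}(F_\sigma)$, where $F_\sigma$ is the face with normal cone $\sigma$. This defines a balanced fan $T_Q$.

\begin{theorem}[McMullen \cite{M93}]\label{thm:McM}
Let $\Sigma$ be the normal fan of a simple $n$-polytope. Every balanced weight on the $k$-cones of $\Sigma$ is a linear combination of the weights $T_Q$, where $Q$ ranges over the polytopes with normal fan $\Sigma$.
\end{theorem}

Every fan has a subdivision that is a subfan of such a $\Sigma$. To see this, take the normal fan of a suitable zonotope and perturb the facets of the zonotope.

For a $k$-cone $\sigma$ let $a_\sigma(v)$ be the one of the vectors $\pm\beta_\sigma(v)$ that lies in $\sigma$, and let $a_\sigma(v)=0$ if neither does. We call $v$ \emph{generic} for $T$ if $v^\perp\cap L_\tau=\{0\}$ for all $(k-1)$-cones $\tau$. This is an open and dense condition. A pair $(v,f)$ is \emph{admissible} if $f$ vanishes on $v^\perp\cap\tau$ for all $(k-1)$-cones $\tau$. In this case each function $v'\mapsto f(a_\sigma(v'))$ is continuous at $v$, because $a_\sigma$ can jump only between $0$ and a point of the relative boundary of $\sigma$.

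\begin{lemma}\label{lem:T}
For every balanced $k$-fan $T$ there is a linear combination $\varphi_T$ of mixed volumes $V(\,\cdot\,[k],Q[n-k])$ with polytopes $Q$ such that
\begin{equation}\label{eq:slice}
(\varphi_T)_v(f)=\sum_\sigma w_\sigma f(a_\sigma(v))
\end{equation}
for all admissible pairs $(v,f)$. For $T=T_Q$ one can take $\varphi_T=\MV(\,\cdot\,[k],Q[n-k])/(n-k)!$.
\end{lemma}

\begin{proof}
By continuity we may restrict to a dense set of $v$. For generic $v$ the right-hand side is linear in the weights and unchanged by subdivision. By Theorem~\ref{thm:McM} it therefore suffices to treat $T=T_Q$ and generic $v$.

Put $E=v^\perp$. The facets of the projection $Q|E$ are the sets $F_\sigma|E$ with $a_\sigma(v)\neq0$, and their unit normals are $u_\sigma=a_\sigma(v)/|a_\sigma(v)|$. The projection formula for mixed volumes \cite[Section 5.3]{S} gives
$$\frac{\MV([0,v_1],\ldots,[0,v_{k-1}],P,Q[n-k])}{(n-k)!}=|v_1\wedge\cdots\wedge v_{k-1}|\sum_{a_\sigma(v)\neq0}\vol_{n-k}(F_\sigma|E)\,h_P(u_\sigma).$$
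Both $|v_1\wedge\cdots\wedge v_{k-1}|\vol_{n-k}(F_\sigma|E)$ and $|\beta_\sigma(v)|\vol_{n-k}(F_\sigma)$ equal the $(n-1)$-volume of $F_\sigma+\sum[0,v_i]$. This proves \eqref{eq:slice}.
\end{proof}

By Lemma~\ref{lem:inj} below, $\varphi_T$ is unique. Conversely, it determines the weights. Let $u\in\relint\sigma$ be a unit vector and let $v$ be an orthonormal basis of $L_\sigma\cap u^\perp$. If $f\in\PL$ is supported close to $u$ and $f(u)=1$, then
\begin{equation}\label{eq:weight}
(\varphi_T)_v(f)=w_\sigma.
\end{equation}

\section{Reduction to slices}\label{sec:slices}

\begin{lemma}\label{lem:inj}
A regular valuation $\varphi\in\calV_k$ whose slices all vanish is zero.
\end{lemma}

\begin{proof}
This is trivial for $k=1$. For $k\geq2$, induction shows that $\varphi(s_x,\cdot,\ldots,\cdot)=0$ for every $x$. Let $f_1,\ldots,f_{k-1}\in\PL$ with $f_1$ supported in an open hemisphere. The measure $\varphi(f_1,\ldots,f_{k-1},\cdot)$ annihilates all functions $|\langle x,\cdot\rangle|=s_x+s_{-x}$. By the injectivity of the cosine transform on even measures \cite[Section 3.5]{S}, it is odd. As it is supported in an open hemisphere, it vanishes. Finally, such functions $f_1$ span $\PL$: every element of $\PL$ is a combination of the hat functions of an arbitrarily fine simplicial fan.
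\end{proof}

\begin{proposition}\label{prop:crit}
Let $\varphi\in\calV_k$ be regular, let $\calB$ be a finite set of nonzero simple $k$-vectors, and let $D\subset(\RR^n)^{k-1}$ be dense. Suppose that for each $v\in D$ the measure $\varphi_v$ has finite support and that the moment of each of its atoms is $\beta(v)$ for some $\beta\in\calB$. Then $\varphi=\varphi_T$ for a balanced $k$-fan $T$. As the underlying fan one may take any subdivision of the union $Y$ of the planes of $\calB$ in which each plane is a union of cones.
\end{proposition}

\begin{proof}
Fix such a subdivision and a $k$-cone $\sigma$ of it. Let $O_\sigma$ be the open set of all $v$ with $a_\sigma(v)\in\relint\sigma$.

For $v\in D$ the atoms of $\varphi_v$ lie in $Y\cap v^\perp$. If an atom with moment $\beta(v)$ lies in $\relint\sigma$, then $L_\sigma$ is the plane of $\beta$, so $\beta=\pm|\beta|\beta_\sigma$. Hence for $v\in D\cap O_\sigma$ there is a number $w_\sigma(v)$ in the finite set $\{0\}\cup\{\pm|\beta|:\beta\in\calB\}$ such that
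\begin{equation}\label{eq:wv}
\varphi_v(f)=w_\sigma(v)f(a_\sigma(v))\qquad\text{whenever }\supp f\cap Y\subset\relint\sigma.
\end{equation}
Near any point of $O_\sigma$ we can choose such an $f$ with $f(a_\sigma(v))\neq0$. The quotient $\varphi_v(f)/f(a_\sigma(v))$ is continuous and takes finitely many values on a dense set. Thus $w_\sigma$ extends to a locally constant function on $O_\sigma$, and \eqref{eq:wv} holds throughout $O_\sigma$.

A tuple $v$ lies in $O_\sigma$ exactly if its projection to $L_\sigma$ is a basis of $L_\sigma\cap u^\perp$ for some $u\in\relint\sigma$. For $k\geq2$ the set $O_\sigma$ therefore has two components. They are exchanged by $v_1\mapsto-v_1$, which changes neither $\varphi_v$ nor $a_\sigma(v)$. So $w_\sigma$ is a constant, as it trivially is for $k=1$. These constants define a weighted fan $T$, and
\begin{equation}\label{eq:slice2}
\varphi_v(f)=\sum_\sigma w_\sigma f(a_\sigma(v))
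\end{equation}
for all generic $v\in D$. By continuity \eqref{eq:slice2} holds for all admissible pairs.

We claim that $T$ is balanced. For $k=1$, apply \eqref{eq:slice2} to linear functions. For $k\geq2$ let $\tau$ be a $(k-1)$-cone and $u\in\relint\tau$ a unit vector. Take $f\in\PL$ with $f(u)=1$ whose support lies in the open hemisphere around $u$ and meets only cones containing $\tau$. Let $v_1,\ldots,v_{k-2}$ be an orthonormal basis of $L_\tau\cap u^\perp$. Put $v_{k-1}=y-tu$, where $y\in L_\tau^\perp$ satisfies $\langle y,n_\sigma\rangle\neq0$ for all $\sigma\supset\tau$. For $t\neq0$ the pair $(v,f)$ is admissible, and
$$\beta_\sigma(v)=\pm\big(\langle y,n_\sigma\rangle u+tn_\sigma\big),\qquad\sigma\supset\tau.$$
For small $t$ only the cones with $t\langle y,n_\sigma\rangle>0$ contribute to \eqref{eq:slice2}. The limits as $t\to0^+$ and $t\to0^-$ agree, since $\varphi_v(f)$ is continuous. Therefore
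$$\sum_{\langle y,n_\sigma\rangle>0}w_\sigma|\langle y,n_\sigma\rangle|=\sum_{\langle y,n_\sigma\rangle<0}w_\sigma|\langle y,n_\sigma\rangle|.$$
This says that $\sum w_\sigma n_\sigma$ is orthogonal to a dense set of $y\in L_\tau^\perp$, so it is zero.

Now $\varphi-\varphi_T$ is regular, and its slices vanish for generic $v$, hence for all $v$. Lemma~\ref{lem:inj} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}}\label{sec:one}

Let $\varphi$ be as in Proposition~\ref{prop:one}. For $n=1$ it is a multiple of the length and the assertion is clear, so assume $n\geq2$. By Lemma~\ref{lem:m} and Section~\ref{sec:pp}, every $\Phi_m$ is a continuous selection of finitely many linear forms. We write $\nabla_0$ for the gradient with respect to $x_0$.

\begin{lemma}\label{lem:walls}
There is a finite set $\Xi\subset S^{n-1}$ such that, for every $m\geq n$, all walls of $\Phi_m$ belong to the arrangement $\calA_m$ of the hyperplanes
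$$\langle\xi,x_i-x_j\rangle=0,\qquad\xi\in\Xi,\quad0\leq i<j\leq m.$$
\end{lemma}

\begin{proof}
We begin with $m=n$. For $t\in(0,1)^n$ let $g_t$ be the linear automorphism
$$g_t(x_0,x_1,\ldots,x_n)=(x_0,x_1',\ldots,x_n'),\qquad x_i'=x_0+t_i(x_i-x_0).$$
We claim that
\begin{equation}\label{eq:grad}
(\nabla_0\Phi)(g_tx)=(\nabla_0\Phi)(x)
\end{equation}
if $x$ is affinely independent and neither $x$ nor $g_tx$ lies on a wall. Cutting the simplex $\conv x$ by the hyperplane through $x_1',\ldots,x_n'$ gives
$$\Phi(x)-\Phi(g_tx)=\Phi_{2n-1}(x_1,\ldots,x_n,x_1',\ldots,x_n')-\Phi_{n-1}(x_1',\ldots,x_n').$$
Near the given point the left-hand side is a polynomial in $(x,t)$. The right-hand side is a selection of finitely many linear forms in the $x_i$ and $x_i'$ with $i\geq1$. If $d$ denotes the difference of the two gradients in \eqref{eq:grad}, we obtain a polynomial identity
$$\langle d,x_0\rangle=\sum_{i=1}^n\langle a_i,x_i\rangle+\sum_{i=1}^n\langle b_i,x_0+t_i(x_i-x_0)\rangle$$
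with constant vectors $a_i,b_i$. The coefficient of $t_i$ shows that $b_i=0$, and then $d=0$. This proves \eqref{eq:grad}.

Let $H$ be a wall of $\Phi$ with normal $(\delta_0,\ldots,\delta_n)$. By translation invariance $\sum\delta_i=0$, and since $\Phi$ is symmetric we may assume $\delta_0\neq0$. Then $\nabla_0\Phi$ jumps along an open part of $H$. By \eqref{eq:grad} it also jumps along an open part of
$$g_tH=\Big\{x:\sum_{i=1}^nt_i^{-1}\langle\delta_i,x_i-x_0\rangle=0\Big\}.$$
There are only finitely many walls, so $g_tH$ does not depend on $t$. Hence exactly one of $\delta_1,\ldots,\delta_n$ is nonzero, and $H$ has the required form. This defines $\Xi$.

Now let $m>n$. For $|I|\leq n+1$ the function $x\mapsto\varphi(\conv x_I)$ is linear on the chambers of $\calA_m$. Affine dependence of $n+1$ points is an irreducible equation of degree $n\geq2$, so it does not hold on an open part of a hyperplane. Hence every open part of a hyperplane along which $\nabla\Phi_m$ jumps contains a configuration in general position. Near such a configuration a fixed triangulation can be used, and $\Phi_m(x)=\sum c_I\varphi(\conv x_I)$. The hyperplane therefore belongs to $\calA_m$.
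\end{proof}

We enlarge $\Xi$ so that $\Xi=-\Xi$ and $\Xi$ spans $\RR^n$.

\begin{lemma}\label{lem:zero}
Let $m\geq n$ and let $x$ lie in an open chamber of $\calA_m$. If for every $\xi\in\Xi$ there is an $i$ with $\langle\xi,x_i\rangle>\langle\xi,x_0\rangle$, then $\nabla_0\Phi_m(x)=0$.
\end{lemma}

\begin{proof}
By a region we mean a component of $\RR^n\setminus\bigcup_{\xi\in\Xi}\xi^\perp$. The gradient $\nabla_0\Phi_m$ does not jump across hyperplanes whose equation does not involve $x_0$. It therefore depends only on the regions $R_1,\ldots,R_m$ containing $x_1-x_0,\ldots,x_m-x_0$. Denote it by $G(R_1,\ldots,R_m)$.

If a region $R$ meets the open convex cone $C=R_1+\cdots+R_m$, then
\begin{equation}\label{eq:append}
G(R_1,\ldots,R_m,R)=G(R_1,\ldots,R_m).
\end{equation}
Indeed, choose $y_i\in R_i$ that span $\RR^n$ and have sum $y\in R$. Put $x_i=x_0+y_i$ and $x_{m+1}=x_0+\varepsilon y$ with small $\varepsilon>0$. Then $x_{m+1}$ is an interior point of $\conv\{x_0,\ldots,x_m\}$, so $\Phi_{m+1}=\Phi_m$ near this configuration.

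Start with the regions of the given configuration, and append regions according to \eqref{eq:append} until the list contains every region that meets the sum $C$ of its members. The closure of $C$ is then a convex union of closed regions. If $C\neq\RR^n$, this closure has a facet, which lies in some $\xi^\perp$. All regions of the list would lie on one side of $\xi^\perp$, contrary to the hypothesis.

Hence $C=\RR^n$, and any region may be appended. In particular we may append regions containing the vertices of a simplex that has $0$ in its interior. The resulting list is realized by an open set of configurations in which $x_0$ is interior to the convex hull of the other points. There the gradient with respect to $x_0$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
For a polytope $P$ consider the circumscribed polytope
$$P^\Xi=\{z:\langle\xi,z\rangle\leq h_P(\xi)\text{ for all }\xi\in\Xi\}.$$
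Suppose first that $P$ is spanned by $m>n$ generic points. By Lemma~\ref{lem:zero} the continuous piecewise linear function $z\mapsto\varphi(\conv(P\cup\{z\}))$ has zero gradient almost everywhere in $P^\Xi$. Hence
$$\varphi(\conv(P\cup\{z\}))=\varphi(P),\qquad z\in P^\Xi.$$
An arbitrary polytope is a limit of such polytopes that contain it and are spanned by a fixed number of points. By Lemma~\ref{lem:m} the identity therefore holds for all $P$. Adding the vertices of $P^\Xi$ one at a time gives $\varphi(P)=\varphi(P^\Xi)$.

It follows that the linear functional $\varphi$ on $\PL$ annihilates every function $h_P-h_Q$ that vanishes on $\Xi$. So it is a linear combination of evaluations at points of $\Xi$, which is the first assertion.

Given an atom $u_j$, choose a simplex whose normal cone at $x_0$ has $u_j$ in its interior and contains no other atom. Near this simplex $\nabla_0\Phi=m_ju_j$, and this gives the second assertion.
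\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{proposition}\label{prop:pp}
If $\varphi\in\calV_k$ and $\Phi$ is piecewise polynomial, then $\varphi=\varphi_T$ for a balanced $k$-fan $T$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:one} every functional $\varphi(f_1,\ldots,f_{k-1},\cdot)$ is a measure with finite support. In particular $\varphi$ is regular. For $k=1$ Proposition~\ref{prop:crit} applies at once, so let $k\geq2$.

The function $(v,x)\mapsto\varphi_v(h_{\conv x})$, $x\in(\RR^n)^{n+1}$, is piecewise polynomial. It is homogeneous of degree one in each $v_i$ and in $x$, so its pieces can be chosen linear in each of these groups of variables. By the last assertion of Proposition~\ref{prop:one}, there is a finite set $\calM=-\calM$ of multilinear maps $(\RR^n)^{k-1}\to\RR^n$ such that every moment of every slice $\varphi_v$ is $b(v)$ for some $b\in\calM$.

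For $\theta\subset\{\pm1\}\times\calM$ let $Z_\theta$ be the set of those $v$ for which
\begin{equation}\label{eq:type}
\varphi_v(f)=\sum_{(\varepsilon,b)\in\theta}\varepsilon f(b(v))\qquad\text{for all }f\in\PL,
\end{equation}
and the vectors $b(v)$ in this sum are nonzero and lie on distinct rays. The first condition is closed and the second is open. The finitely many sets $Z_\theta$ cover $(\RR^n)^{k-1}$, so the union $D$ of their interiors is dense. By Proposition~\ref{prop:crit} it suffices to prove the following: if $Z_\theta$ has interior points and $(\varepsilon,b)\in\theta$, then $b(v)=\beta(v)$ for a simple $k$-vector $\beta$.

By \eqref{eq:supp} we have $\langle b(v),v_i\rangle=0$ on an open set, and hence identically. The multilinear form $\langle b(v),y\rangle$ thus changes sign when $y$ is exchanged with any $v_i$. It is therefore alternating, and $b(v)=\beta(v)$ for some $\beta\in\bigwedge^k\RR^n$.

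Fix an interior point $v$ of $Z_\theta$ and put $Jy=\beta(y,v_2,\ldots,v_{k-1})$ and $a=Jv_1\neq0$. Suppose that $J$ has rank at least $3$. Then there are linear forms $\ell_1,\ell_2$ that vanish at $a$ and for which $\ell_1\circ J$ and $\ell_2\circ J$ are independent. Take $g\in\PL$ with $g\geq0$ and $g(a)>0$ that vanishes near the other vectors in \eqref{eq:type}. Put
$$f=\min\{g,\max\{0,\ell_1,\ell_2\}\}.$$
For $y$ near $v_1$, formula \eqref{eq:type} gives
\begin{equation}\label{eq:three}
\varphi(s_y,s_{v_2},\ldots,s_{v_{k-1}},f)=\varepsilon\max\{0,\ell_1(Jy),\ell_2(Jy)\}.
\end{equation}
On the other hand, $\varphi(\,\cdot\,,s_{v_2},\ldots,s_{v_{k-1}},f)$ is a measure with finite support. So the left-hand side of \eqref{eq:three} is a linear form in $y$ plus a finite sum $\sum c_j|\langle u_j,y\rangle|$ with $c_j\neq0$ and pairwise nonparallel $u_j$. The set where it is not differentiable is a union of whole hyperplanes. For the right-hand side this set consists of three half-hyperplanes, which lie in distinct hyperplanes and have $v_1$ on their common boundary. This is a contradiction.

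Hence $J$ has rank at most $2$ for an open set of $(v_2,\ldots,v_{k-1})$, and so for all of them. By Lemma~\ref{lem:simple}, $\beta$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\varphi$ be piecewise smooth, and let $\Phi$ be a selection of the smooth functions $g_1,\ldots,g_N$ near the origin. By continuity $\Phi(tx)=\sum_kt^k\varphi_k(\conv x)$ for all $t\geq0$, and $\varphi_k\in\calV_k$ for $k\geq1$. For fixed $x$, this polynomial in $t$ agrees with one of the functions $g_j(tx)$ along a sequence $t\to0^+$. The two then have the same Taylor series at $t=0$. Thus $x\mapsto\varphi_k(\conv x)$ is a selection of the terms of degree $k$ in the Taylor series of $g_1,\ldots,g_N$.

By Proposition~\ref{prop:pp} and Lemma~\ref{lem:T}, each $\varphi_k$ with $k\geq1$ is a linear combination of mixed volumes $V(\,\cdot\,[k],Q[n-k])$ with polytopes $Q$. So is the constant $\varphi_0$. Each such mixed volume is a linear combination of the valuations $\vol(\,\cdot+jQ)$, $0\leq j\leq n$.

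Conversely, the volume of a simplex is piecewise polynomial in its vertices. By Lemma~\ref{lem:m} the same is true of $\vol(\conv x+Q)$, which is the volume of the convex hull of the points $x_i+q$, with $q$ a vertex of $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{Finiteness}

Let $B$ be the unit ball. For $\varphi\in\calV_k$ put
$$\|\varphi\|=\sup|\varphi(h_{Q_1},\ldots,h_{Q_{k-1}},f)|,$$
where the $Q_i\subset B$ are polytopes and $f\in\PL$ satisfies $|f|\leq1$ on $S^{n-1}$. If $\varphi$ is Lipschitz, then $\|\varphi\|<\infty$. To see this, write a small multiple of $f$ as $h_P-h_Q$ with $P,Q\subset B$ and use \eqref{eq:pol}. Conversely, $\|\varphi\|<\infty$ implies that $\varphi$ is Lipschitz, by multilinearity, and regular, by the Riesz representation theorem. From \eqref{eq:weight} we get
\begin{equation}\label{eq:bound}
|w_\sigma|\leq\|\varphi_T\|.
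\end{equation}

For the next lemma compare de la Salle's proof \cite{dlS} of Thurston's theorem.

\begin{lemma}\label{lem:int}
A Lipschitz, positively $1$-homogeneous function $F\colon\RR^d\to\RR$ with $F(\ZZ^d)\subset\ZZ$ is a selection of finitely many linear forms with integer coefficients.
\end{lemma}

\begin{proof}
Let $F$ be differentiable at $x$ with gradient $g$. Then $F(x)=\langle g,x\rangle$, and by homogeneity $F(tx+y)-\langle g,tx+y\rangle\to0$ as $t\to\infty$, uniformly for bounded $y$. If $z_t\in\ZZ^d$ is a lattice point nearest to $tx$, the integers $F(z_t+e_i)-F(z_t)$ converge to $g_i$. So $g$ lies in the finite set of integer vectors whose length is at most the Lipschitz constant. By Rademacher's theorem $F$ is a selection of the corresponding linear forms almost everywhere, and by continuity everywhere.
\end{proof}

Let $k\geq2$, $\|\varphi\|<\infty$, and $u\in S^{n-1}$. For polytopes $Q_1,\ldots,Q_{k-1}\subset u^\perp$ let $\varphi^u(Q_1,\ldots,Q_{k-1})$ be the mass at $u$ of the measure $\varphi(h_{Q_1},\ldots,h_{Q_{k-1}},\cdot)$.

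\begin{lemma}\label{lem:star}
The function $\varphi^u$ is the polarization of a valuation in $\calV_{k-1}$ on $u^\perp$, and $\|\varphi^u\|\leq4\|\varphi\|$.
\end{lemma}

\begin{proof}
Choose a polytope $C$ with $\frac12B\cap u^\perp\subset C\subset B\cap u^\perp$. For $0<\varepsilon<1$ put
$$f_\varepsilon=\max\{0,\langle u,\cdot\rangle-h_{C/\varepsilon}\}=h_{\conv(\{u\}\cup C/\varepsilon)}-h_{C/\varepsilon}.$$
On the sphere $0\leq f_\varepsilon\leq1$, and $f_\varepsilon$ tends pointwise to the indicator function of $\{u\}$. Hence $\varphi^u$ is the pointwise limit of $\varphi(\cdot,\ldots,\cdot,f_\varepsilon)$. In particular it is multilinear, and it is the polarization of a translation-invariant valuation of degree $k-1$.

Let $Q_1,\ldots,Q_{k-2}\subset B\cap u^\perp$, and let $g$ be a function in $\PL$ on $u^\perp$ with $|g(y)|\leq|y|$. We extend $g$ to $\RR^n$ by orthogonal projection. Then $|g|\leq2\varepsilon$ on $\supp f_\varepsilon$. The measure $\varphi(h_{Q_1},\ldots,h_{Q_{k-2}},f_\varepsilon,\cdot)$ is supported in $\supp f_\varepsilon$. Its total variation is at most $2\|\varphi\|/\varepsilon$, because $f_\varepsilon$ is a difference of support functions of polytopes in $B/\varepsilon$. Therefore
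$$|\varphi(h_{Q_1},\ldots,h_{Q_{k-2}},g,f_\varepsilon)|\leq4\|\varphi\|.$$
Letting $\varepsilon\to0$ gives the bound, which also implies the required continuity.
\end{proof}

For the induction we need arbitrary lattices $\Gamma\subset\RR^n$ of full rank. We denote the dual lattice by $\Gamma^*$.

\begin{proposition}\label{prop:arith}
Let $\varphi\in\calV_k$ with $\|\varphi\|<\infty$. Suppose that $\varphi(P_1,\ldots,P_k)\in\ZZ$ for all polytopes $P_i$ with vertices in $\Gamma$. Then $\varphi=\varphi_T$ for a balanced $k$-fan $T$ whose cones are spanned by vectors of $\Gamma^*$, and $w_\sigma\beta_\sigma\in\bigwedge^k\Gamma^*$ for all $\sigma$.
\end{proposition}

\begin{proof}
For $k=1$, apply Lemma~\ref{lem:int} to $\Phi$ and the lattice $\Gamma^{n+1}$. By Proposition~\ref{prop:one}, $\varphi$ is then a measure with finite support and moments in $\Gamma^*$. The rays through its atoms form the required fan.

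Let $k\geq2$, and assume the statement in degree $k-1$ for all dimensions and lattices. The case $k=1$ shows:
\begin{itemize}
\item[($*$)] If $Q_1,\ldots,Q_{k-1}$ have vertices in $\Gamma$, then the measure $\varphi(h_{Q_1},\ldots,h_{Q_{k-1}},\cdot)$ has finite support and moments in $\Gamma^*$.
\end{itemize}
Let $\calB$ be the finite set of nonzero simple elements of $\bigwedge^k\Gamma^*$ of length at most $4\|\varphi\|$. Let $D$ consist of those $v\in(\QQ\Gamma)^{k-1}$ for which $v^\perp\cap L\cap L'=\{0\}$ whenever $L,L'$ are distinct planes of $\calB$. This set is dense, because $\dim L\cap L'\leq k-1$. We verify the hypothesis of Proposition~\ref{prop:crit}.

Let $v\in D$. By ($*$) the measure $\varphi_v$ has finite support, and each atom has the form $u=p/|p|$ with $p$ a primitive vector of $\Gamma^*$. By \eqref{eq:supp} the $v_i$ lie in $u^\perp$, so the mass of this atom is
$$m=\varphi^u(s_{v_1},\ldots,s_{v_{k-1}})\neq0.$$
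Again by ($*$), the form $\varphi^u/|p|$ has integer values on polytopes with vertices in $\Gamma\cap u^\perp$. The dual of this lattice in $u^\perp$ is the projection $\Gamma^*|u^\perp$. By Lemma~\ref{lem:star}, the inductive hypothesis, and \eqref{eq:bound}, we have $\varphi^u=\varphi_{T'}$ for a balanced $(k-1)$-fan $T'$ in $u^\perp$ with
$$\frac{w_\tau}{|p|}\beta_\tau\in{\bigwedge}^{k-1}(\Gamma^*|u^\perp),\qquad|w_\tau|\leq4\|\varphi\|.$$
A vector and its projection to $u^\perp$ have the same exterior product with $p$. Hence, if $w_\tau\neq0$,
$$w_\tau\,\beta_\tau\wedge u=\frac{w_\tau}{|p|}\beta_\tau\wedge p\in\calB.$$

The plane of this $k$-vector contains $u\in v^\perp$. By the definition of $D$ there is only one such plane. So all cones of $T'$ with nonzero weight lie in one $(k-1)$-plane, with unit simple multivector $\beta'$, say. As $T'$ is balanced, its weight is a constant $w$ on this plane. Formula \eqref{eq:slice} and continuity give $m=w|\langle\beta',v_1\wedge\cdots\wedge v_{k-1}\rangle|$. Therefore $mu=\beta(v)$ for one of the elements $\beta=\pm w\beta'\wedge u$ of $\calB$.

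By Proposition~\ref{prop:crit}, $\varphi=\varphi_T$, and the cones of $T$ can be chosen rational. If $v\in\Gamma^{k-1}$ and $a_\sigma(v)\in\relint\sigma$, then $w_\sigma\beta_\sigma(v)\in\Gamma^*$ by \eqref{eq:slice} and ($*$). The condition $a_\sigma(v)\in\relint\sigma$ holds on a product of open cones, and the lattice points in an open cone generate $\Gamma$. By multilinearity, $w_\sigma\beta_\sigma\in\bigwedge^k\Gamma^*$.
\end{proof}

\subsection{Integrality and positivity}\label{sec:toric}

We now take $\Gamma=\ZZ^n$ and recall some toric geometry from \cite[Chapter 5]{F}; see also \cite{FS}. Let $\Sigma$ be a smooth projective fan, $X$ its toric variety, and $X_\sigma$ the orbit closure of a cone $\sigma$. If $f\in\PL$ is linear on the cones of $\Sigma$, put $[f]=\sum_\rho f(p_\rho)[X_\rho]\in H^2(X,\RR)$, where $p_\rho$ is the primitive generator of the ray $\rho$. The integral homology of $X$ is free and generated by the classes $[X_\sigma]$. The ring $H^*(X,\ZZ)$ is generated by the classes $[h_Q]$ of lattice polytopes with normal fan $\Sigma$. For polytopes whose support functions are linear on the cones of $\Sigma$, and for a $k$-cone $\sigma$,
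$$\int_X[h_{Q_1}]\cdots[h_{Q_n}]=\MV(Q_1,\ldots,Q_n),\qquad\int_{X_\sigma}\frac{[h_Q]^{n-k}}{(n-k)!}=\frac{\vol_{n-k}(F_\sigma)}{d_\sigma}.$$
Here $F_\sigma$ is the face of $Q$ determined by $\relint\sigma$, and $d_\sigma$ is the common covolume of $\ZZ^n\cap L_\sigma$ and $\ZZ^n\cap L_\sigma^\perp$.

The \emph{multiplicities} of a rational weighted fan $T$ are the numbers $w_\sigma/d_\sigma$. After subdivision, $T$ is a subfan of some smooth projective $\Sigma$, and we give the other $k$-cones weight zero. If $T$ is balanced, then Theorem~\ref{thm:McM} and Lemma~\ref{lem:T} provide a class $\gamma\in H^{2n-2k}(X,\RR)$ such that
\begin{equation}\label{eq:toric}
\int_{X_\sigma}\gamma=\frac{w_\sigma}{d_\sigma},\qquad\varphi_T(f_1,\ldots,f_k)=\int_{X'}[f_1]\cdots[f_k]\,\pi^*\gamma.
\end{equation}
Here $\pi\colon X'\to X$ belongs to any smooth projective refinement of $\Sigma$ on whose cones the $f_i$ are linear.

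If the multiplicities are integers, then $\gamma$ is an integral class. It is then an integer combination of products $[h_{Q_1}]\cdots[h_{Q_{n-k}}]$ with lattice polytopes $Q_i$, and $\varphi_T$ is the corresponding integer combination of the valuations $\MV(\,\cdot\,[k],Q_1,\ldots,Q_{n-k})$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Mixed volumes are Lipschitz, so the condition is sufficient. Conversely, let $\varphi$ be a translation-invariant Lipschitz valuation with integer values on lattice polytopes. Its components $\varphi_k$ are Lipschitz, and $\varphi_0$ is an integer constant. By Section~\ref{sec:val} and \eqref{eq:pol}, a positive integer multiple of each $\varphi_k$ with $k\geq1$ satisfies the hypothesis of Proposition~\ref{prop:arith}. Thus $\varphi_k=\varphi_{T_k}$, and we may assume that all $T_k$ are subfans of one smooth projective fan $\Sigma$.

Let $k\geq1$ be maximal with $\varphi_k\neq0$, and let $\sigma$ be a $k$-cone of $\Sigma$. Let $\pi\colon X'\to X$ be the blow-up along $X_\sigma$ and $E$ its exceptional divisor. For $k=1$ this means $X'=X$ and $E=X_\sigma$. Then
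$$\pi_*([E]^j)=0\quad\text{for }0<j<k,\qquad\pi_*([E]^k)=(-1)^{k-1}[X_\sigma].$$
Write $[E]=[h_P]-[h_Q]$ with lattice polytopes $P,Q$. The polynomial $t\mapsto\varphi(P+tQ)$ takes integer values at $t=0,1,2,\ldots$, and hence also at $t=-1$. By \eqref{eq:toric} its value at $t=-1$ is
$$\varphi_0+(-1)^{k-1}w_\sigma/d_\sigma,$$
where $w_\sigma$ is the weight in $T_k$. So $T_k$ has integer multiplicities, and $\varphi_k$ is an integer combination of the required form.

We subtract $\varphi_k$ and repeat the argument. The remaining constant $\varphi_0$ is an integer multiple of $\MV(\Delta,\ldots,\Delta)=1$, where $\Delta$ is the standard simplex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\varphi$ be a valuation with the stated properties. By homogeneity it extends to a monotone valuation on rational polytopes that is invariant under rational translations and vanishes on points.

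Put $C=[-1,1]^n$. For a rational polytope $Q\subset B$ the polynomial $t\mapsto\varphi(Q+tC)$ takes values between $0$ and $\varphi(3C)$ on $[0,2]$. Its derivative there is therefore bounded independently of $Q$. If $P,Q\subset B$ have Hausdorff distance at most $\delta$, then $P\subset Q+\delta C$. It follows that $\varphi$ is Lipschitz, so it extends to a monotone, translation-invariant Lipschitz function on convex bodies. Approximating polytopes and cutting hyperplanes by rational ones shows that the extension is a valuation on polytopes. The proof of Theorem~\ref{thm:B} uses only this, and it gives $\varphi=\varphi_T$ for a balanced rational fan with integer multiplicities.

By Lemma~\ref{lem:loc} we have $\varphi(s_x,s_x,\ldots)=\varphi(s_x,s_{-x},\ldots)=0$ when $k\geq2$. Hence
$$k!\,\varphi_v(h_P)=\frac{d}{dt}\Big|_{t=0^+}\varphi\Big(\sum_{i=1}^{k-1}[0,v_i]+tP\Big).$$
The right-hand side is monotone in $P$, so $\varphi_v(f)\geq0$ for $f\geq0$. By \eqref{eq:weight} the weights of $T$ are nonnegative, and they are determined by $\varphi$.

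Conversely, let $T$ be a tropical fan. We have seen that $\varphi_T$ has integer values on lattice polytopes, and it remains to check the familiar fact that it is monotone. Given lattice polytopes $P\subset Q$, choose $\Sigma$ so that it also refines their normal fans. Call a cohomology class nonnegative if its integrals over all orbit closures of the matching dimension are nonnegative. The class $\gamma$ in \eqref{eq:toric} has this property.

If $f\geq0$ vanishes on a cone $\tau$, then $[f]\cdot[X_\tau]$ is a nonnegative combination of orbit closures. For any given $\tau$, each of $h_P$ and $h_Q$ becomes such a function after subtracting a linear form. So multiplication by $[h_P]$ or $[h_Q]$ preserves nonnegative classes. Taking finally $\tau=\{0\}$ and $f=h_Q-h_P$, we obtain
\[
\varphi_T(Q)-\varphi_T(P)=\sum_{i=0}^{k-1}\int_X[h_Q-h_P]\,[h_P]^i[h_Q]^{k-1-i}\,\gamma\geq0.\qedhere
\]
\end{proof}

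\end{document}
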